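\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathfrak A}
\newcommand{\pa}{\partial}
\newcommand{\cyc}{_{\operatorname{cyc}}}
\newcommand{\hilb}{\mathsf P}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Noncommutative del Pezzo surfaces and the quantum Casimir element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x,y,z$ have weights $a,b,c$, and let $\Phi$ be a cyclic potential of degree $a+b+c$ whose leading term is Calabi-Yau. Etingof and Ginzburg proved that the algebra defined by $\Phi$ is Calabi-Yau and contains a nonscalar central element of degree at most $a+b+c$, which generically generates the center. Their proof relies on Kontsevich's formality theorem.

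We give an elementary proof. For any weights, the family contains the algebra with relations
$$xy-q\,yx=yz-q\,zy=zx-q\,xz=1-q,$$
a subalgebra of quantum $\mathfrak{sl}_2$. This algebra has a Casimir element, and all its derivations are inner if $q$ is not a root of unity. Semicontinuity of rank then yields a central element in every algebra of the family. We also obtain the generic center and the normal form of a generic potential, for arbitrary weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Central elements of Calabi-Yau algebras}
Give the variables $x,y,z$ positive integer weights $a,b,c$, and put $d=a+b+c$. A polynomial $\phi$ of degree at most $d$ is central for the Poisson bracket on $\C[x,y,z]$ defined by $\{x,y\}=\pa\phi/\pa z$ and its cyclic permutations. Etingof and Ginzburg \cite{EG} quantized this picture. They replaced $\phi$ by a noncommutative potential $\Phi$, and the Poisson algebra by an associative algebra $\A(\Phi)$ whose relations are the derivatives of $\Phi$.

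Their main theorem says that $\A(\Phi)$ is a Calabi-Yau algebra of the same size as $\C[x,y,z]$, provided the leading term of $\Phi$ is Calabi-Yau, and that it has a nonscalar central element $\Psi$ of degree at most $d$. For the weights $(1,1,1)$, $(1,1,2)$, $(1,2,3)$ and generic $\Phi$, the center is $\C[\Psi]$, and the quotient by $\Psi$ is a noncommutative affine del Pezzo surface of type $E_6$, $E_7$, $E_8$, respectively.

The purpose of this paper is to prove these results using little more than linear algebra.

\subsection{}
The Calabi-Yau property and the flatness go back to Berger and Taillefer \cite{BT} and to Ginzburg \cite{Gi}. The difficult point is the existence of $\Psi$. For graded algebras attached to elliptic curves, it comes from the geometry of the curve, see \cite{ATV}, \cite{St}. In particular families it can be checked by a calculation, often by computer, see \cite[\S9]{EG}, \cite{CMR}, \cite{BL}.

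The only general proof known to us is that of \cite[\S8]{EG}, also presented in \cite[\S5.5]{Sc}. It obtains $\Psi$ from Kontsevich's formality theorem \cite{Ko}, including its compatibility with group actions, and from Dolgushev's theorem \cite{Do} relating unimodularity to the Calabi-Yau condition. The description of the whole center in \cite{EG} uses Pichereau's computation of Poisson cohomology \cite{Pi}. The normal form of a generic potential is derived there from the theory of del Pezzo surfaces. None of these results is used below.

\subsection{}
Our starting point is that, for any weights, the family $\A(\Phi)$ contains the algebra $U$ with relations
\begin{equation}\label{U}
xy-q\,yx=1-q,\qquad yz-q\,zy=1-q,\qquad zx-q\,xz=1-q.
\end{equation}
After inverting $x$, this is the equitable presentation of quantum $\mathfrak{sl}_2$ due to Ito, Terwilliger and Weng \cite{ITW}. Thus $U$ has a Casimir element, $\Omega=xyz-x-qy-z$, cf.\ \cite{BCT}, \cite{FJ}.

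We show by a short calculation that every derivation of $U$ is inner when $q$ is not a root of unity. This says that a certain three-term complex of vector bundles on the space of potentials is exact at the point $U$. Hence the kernel of its first map, which consists of the central elements of degree at most $d$, is smallest at $U$. That kernel contains $1$ and $\Omega$, so it has dimension at least two everywhere.

The principle that first Hochschild cohomology controls the deformation of central elements is standard, cf.\ \cite[\S2]{Ra}. A specialization from generic to arbitrary potentials already occurs in \cite[\S8.3]{EG}. Computing derivations through a localization is also a familiar method, see \cite{OP}, \cite{LL}, \cite{Ki}. What appears to be new is the use of $U$ as a base point, together with Proposition \ref{inner}.

\subsection{Conventions}
All algebras are associative and unital over $\C$. An algebra $A$ is \emph{Calabi-Yau of dimension $3$} if it has finite projective dimension as a bimodule, and the bimodule $\Ext^k_{A\text{-bimod}}(A,A\otimes A)$ is isomorphic to $A$ for $k=3$ and vanishes for $k\ne3$, see \cite{Gi}. A property is \emph{generic} if it holds on a countable intersection of dense Zariski open sets.

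The \emph{symbol} of a nonzero element of a filtered algebra $A$ is its leading term in $\gr A$. We write $Z(A)$ for the center and $\hilb(A)=\sum_n \dim(\gr^{(n)}A)\,s^n$ for the Hilbert-Poincar\'e series.

\section{Main results}

\subsection{Algebras defined by a potential}
Fix any positive integers $a,b,c$ and put $d=a+b+c$. We also write $x_1,x_2,x_3$ for $x,y,z$, and $d_1,d_2,d_3$ for $a,b,c$. The free algebra $F=\C\langle x,y,z\rangle$ is graded by $\deg x_i=d_i$. Superscripts $(n)$ and $\le n$ refer to this grading and to the associated filtration.

A \emph{potential} is an element of $F\cyc=F/[F,F]$. For a word $w$, let $\pa_iw$ be the sum of the words $vu$ over all factorizations $w=ux_iv$. This defines linear maps $\pa_i:F\cyc\to F$. Both $\sum x_i\,\pa_iw$ and $\sum(\pa_iw)\,x_i$ equal the sum of the rotations of $w$. Therefore
\begin{equation}\label{jac}
\sum\nolimits_i\,[x_i,\pa_i\Phi]=0,\qquad\forall\,\Phi\in F\cyc.
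\end{equation}

Let $I(\Phi)$ be the two-sided ideal generated by the elements $r_i:=\pa_i\Phi$. Put $\A(\Phi)=F/I(\Phi)$, with the quotient filtration. We call $\Phi$ a \emph{CY-potential} if $\A(\Phi)$ is Calabi-Yau of dimension $3$. Finally, set
$$D(s)=(1-s^a)(1-s^b)(1-s^c)=1-\sum\nolimits_i s^{d_i}+\sum\nolimits_i s^{d-d_i}-s^d.$$

\subsection{The center}
The first result is \cite[Theorem 3.3.2]{EG}.

\begin{thm}\label{one}
Let $\Phi=\Phi^{(d)}+\Phi'$, where $\Phi^{(d)}$ is a homogeneous CY-potential of degree $d$ and $\Phi'\in F\cyc^{<d}$ is arbitrary. Then:

\textup{(i)} $\Phi$ is a CY-potential, $\gr\A(\Phi)=\A(\Phi^{(d)})$, and $\hilb(\A(\Phi))=1/D(s)$.

\textup{(ii)} The space $\A^{\le d}(\Phi)$ contains a nonscalar central element $\Psi$.
\end{thm}

Part (i) is proved in \S\ref{pf1i}, and part (ii) in \S\ref{pf1ii}.

The second result is \cite[Theorem 3.4.5]{EG}, which is stated there for the three triples of del Pezzo weights.

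\begin{thm}\label{two}
Let $\Phi=\Phi^{(d)}+\Phi'$, where $\Phi^{(d)}\in F\cyc^{(d)}$ is generic and $\Phi'\in F\cyc^{<d}$ is arbitrary. Then:

\textup{(i)} $\Phi$ is a CY-potential, the center of $\A(\Phi)$ is a polynomial algebra $\C[\Psi]$ with $\Psi\in\A^{\le d}(\Phi)$, and $\gr Z(\A(\Phi))=Z(\A(\Phi^{(d)}))$.

\textup{(ii)} As a filtered algebra, $\A(\Phi)$ is isomorphic to the algebra defined by a potential of degree $d$ of the form
\begin{equation}\label{normal}
xyz-t\,yxz+\kappa\,\big[P(x)+Q(y)+R(z)\big],\qquad t,\kappa\in\C^\times,
\end{equation}
where $P,Q,R$ are polynomials without constant term. If the numbers $p_i=d/d_i$ are integers, as they are for the del Pezzo weights, one may take $P,Q,R$ with leading terms $x_i^{p_i}/p_i$.
\end{thm}

Part (i) is proved in \S\ref{pf2i}, and part (ii) in \S\ref{pf2ii}. The paper \cite{EG} also contains results on semiuniversality and on higher Hochschild cohomology (Theorems 3.4.4 and 3.5.2 there), which we do not treat.

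\section{Calabi-Yau deformations}

\subsection{Semicontinuity}
The following observation will give both the flatness and the central element.

\begin{lem}\label{rank}
Let $E\xrightarrow{\alpha}E'\xrightarrow{\beta}E''$ be a complex of vector bundles on an irreducible variety. If its fiber at a point $o$ is exact at $E'$, then both $\rk\alpha$ and $\rk\beta$ attain their maximum at $o$.
\end{lem}

\begin{proof}
Each rank is maximal on a dense open set, so the two maxima are attained at a common point. Since $\beta\alpha=0$, their sum is at most $\rk E'$. At $o$, the sum of the two ranks already equals $\rk E'$.
\end{proof}

\subsection{A self-dual complex}
The material of this subsection is known, cf.\ \cite[\S5]{Gi}, \cite{Bo}. Put $A=\A(\Phi)$ and consider the sequence of free $A$-bimodules
$$K:\qquad 0\too K_3\xrightarrow{\ \mu_3\ }K_2\xrightarrow{\ \mu_2\ }K_1\xrightarrow{\ \mu_1\ }K_0=A\otimes A.$$
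Here $K_1$ has generators $\xi_1,\xi_2,\xi_3$, the bimodule $K_2$ has generators $\rho_1,\rho_2,\rho_3$, and $K_3$ has one generator $\omega$. The maps are
$$\mu_1(\xi_j)=x_j\otimes1-1\otimes x_j,\qquad \mu_2(\rho_i)=\sum u\,\xi_j\,v,\qquad \mu_3(\omega)=\sum\nolimits_i\,[x_i,\rho_i].$$
The middle sum runs over all factorizations $ux_jv$ of the monomials of $r_i$, taken with their coefficients. For any algebra $A$ with generators $x_j$ and defining relations $r_i$, the sequence $K_2\to K_1\to K_0\to A\to0$ is exact, see \cite{BD}.

The functor $\Hom_{A\text{-bimod}}(-,A\otimes A)$ transposes the matrix of a map of free bimodules and flips the tensor factors in each entry. Up to sign, it exchanges $\mu_1$ and $\mu_3$. It preserves $\mu_2$, because a cyclic word $x_iux_jv$ contributes $u\xi_jv$ to $\mu_2(\rho_i)$ and $v\xi_iu$ to $\mu_2(\rho_j)$. Thus $K$ is isomorphic to its dual, read backwards. In particular, $\mu_1\mu_2=0$ implies $\mu_2\mu_3=0$.

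\begin{lem}\label{cy}
\textup{(i)} $\Phi$ is a CY-potential if and only if $K$ is a resolution of $A$.

\textup{(ii)} Let $\Phi\in F\cyc^{(d)}$. If $\Phi$ is a CY-potential, then $\hilb(A)=1/D$. Conversely, if $\hilb(A)=1/D$ and $A$ is a domain, then $\Phi$ is a CY-potential.
\end{lem}

\begin{proof}
(i) If $K$ is a resolution, self-duality gives the Calabi-Yau property. In any case, $K_2\to K_1\to K_0$ is the beginning of a free resolution, so the dual complex computes $\Ext^k(A,A\otimes A)$ for $k=0,1$. By self-duality, these two groups are the homology groups of $K$ at $K_3$ and at $K_2$. They vanish if $A$ is Calabi-Yau of dimension $3$.

(ii) Grade $K$ by $\deg\xi_i=d_i$, $\deg\rho_i=d-d_i$, $\deg\omega=d$. Its Euler characteristic is $D\cdot\hilb(A)^2$. If $K$ is a resolution, this equals $\hilb(A)$, whence $\hilb(A)=1/D$.

Conversely, the $\rho_i$-component of $\mu_3$ is the map $u\otimes v\mapsto ux_i\otimes v-u\otimes x_iv$. If $A$ is a domain and $x_i\neq0$ in $A$, this map is injective, as one sees from the terms of highest degree in the first factor. So $K\to A\to 0$ can have homology only at $K_2$. This homology vanishes by the Euler characteristic, since $\hilb(A)=1/D$.
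\end{proof}

\subsection{Flatness}\label{flatness}
Put $W=F\cyc^{\le d}$, a finite dimensional vector space. Let $M$ be the free $F$-bimodule on generators $\rho_i$ of degree $d-d_i$. For $\Phi\in W$, let $\pi_\Phi:M\to F$ be the bimodule map $\rho_i\mapsto r_i$, and set
$$I_n=\pi_\Phi(M^{\le n}),\qquad A_n(\Phi)=F^{\le n}/I_n,\qquad h_n=\dim\C[x,y,z]^{\le n}.$$
The space $A_n(\Phi)$ maps onto $\A^{\le n}(\Phi)$. It has the advantage of being the cokernel of a finite matrix that depends linearly on $\Phi$.

\begin{lem}\label{lower}
One has $\dim A_n(\Phi)\ge h_n$ for all $\Phi\in W$ and all $n$.
\end{lem}

\begin{proof}
By \eqref{jac}, the kernel of $\pi_\Phi$ contains the elements
\begin{equation}\label{syz}
u\Big(\sum\nolimits_i[x_i,\rho_i]\Big)v\qquad\text{and}\qquad u\,(\rho_i\,w\,r_j-r_i\,w\,\rho_j)\,v,
\end{equation}
for any words $u,v,w$. Counting $r_i$ as having degree $d-d_i$, finitely many of these expressions have degree at most $n$. They define a complex $E\to M^{\le n}\to F^{\le n}$ of trivial vector bundles on $W$. At the point $\Phi_1=xyz-yxz$ we have $A_n(\Phi_1)=\C[x,y,z]^{\le n}$. By Lemma \ref{rank}, it suffices to show that the complex is exact at $\Phi_1$.

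This is the usual Poincar\'e-Birkhoff-Witt argument, cf.\ \cite{Be}. At $\Phi_1$ the elements $r_i$ are commutators of generators, and the complex is $\Z^3$-graded. Order the words of a given multidegree lexicographically, with $x<y<z$. Attach to a basis vector $u\rho_iv$ the larger of the two words in $ur_iv$.

Take a nonzero element of the kernel of a fixed multidegree, and let $w$ be the largest word attached to one of its terms. Since $w$ cancels in the image, it is attached to at least two terms. These mark two subwords of $w$ from the list $zy,zx,yx$, which either are disjoint or overlap in $zyx$. Accordingly, an element \eqref{syz} of the second or of the first kind involves both terms, with coefficients $\pm1$, and otherwise only terms attached to smaller words. Subtracting a multiple of it lowers the number of terms attached to $w$. After finitely many such steps we reach zero.
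\end{proof}

\begin{prop}\label{pbw}
Let $\Phi\in W$ have degree $d$ component $\Phi^{(d)}$, and assume that $\hilb(\A(\Phi^{(d)}))=1/D$. Then $\gr\A(\Phi)=\A(\Phi^{(d)})$, and $A_n(\Phi)=\A^{\le n}(\Phi)$ has dimension $h_n$ for all $n$.
\end{prop}

\begin{proof}
Put $J=I(\Phi^{(d)})$. Any nonzero homogeneous element of $J$ of degree at most $n$ is the leading term of an element of $I_n$. So $\gr I_n\supset J^{\le n}$. The codimension of $J^{\le n}$ in $F^{\le n}$ is $h_n$ by assumption, and that of $\gr I_n$ is at least $h_n$ by Lemma \ref{lower}. Hence $\gr I_n=J^{\le n}$. As $I(\Phi)=\bigcup_nI_n$, we get $\gr I(\Phi)=J$, which is the first claim. It follows that $A_n(\Phi)\to\A^{\le n}(\Phi)$ is a surjection between two spaces of dimension $h_n$.
\end{proof}

We put
$$W_N=\{\Phi\in W\ |\ \dim A_n(\Phi)=h_n\ \text{ for all } n\le N\}.$$
By Lemma \ref{lower}, this is the locus where finitely many matrices have maximal rank. Thus $W_N$ is a dense open subset of $W$, and the spaces $A_n(\Phi)$, $n\le N$, form vector bundles on it. Any potential as in Proposition \ref{pbw} lies in every $W_N$.

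\subsection{Proof of Theorem \ref{one}(i)}\label{pf1i}
By Lemma \ref{cy}(ii), Proposition \ref{pbw} applies to $\Phi$. This gives $\gr\A(\Phi)$ and its Hilbert-Poincar\'e series. Filter the complex $K$ of $\Phi$ using the degrees of $\xi_i,\rho_i,\omega$ chosen above. The associated graded complex is the complex $K$ of $\Phi^{(d)}$, which is a resolution by Lemma \ref{cy}(i). The filtration is exhaustive and bounded below, so the complex of $\Phi$ is a resolution too. Hence $\Phi$ is a CY-potential.\qed

\section{The quantum Casimir element}

\subsection{The skew polynomial algebra}
Fix $q\in\C^\times$ which is not a root of unity. Put $\Phi_q=xyz-q\,yxz$ and $S=\A(\Phi_q)$. The relations of $S$ are $xy=qyx$, $yz=qzy$, $zx=qxz$. It is a noetherian domain with basis $x^{k_1}y^{k_2}z^{k_3}$, $k_i\geq0$, so $\hilb(S)=1/D$.

It is convenient to embed $S$ in the quantum torus, where negative exponents are allowed. For a monomial $m=x^{k_1}y^{k_2}z^{k_3}$ one has
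\begin{equation}\label{chi}
x_i\,m=\chi_i\,m\,x_i,\qquad(\chi_1,\chi_2,\chi_3)=(q^{k_2-k_3},\,q^{k_3-k_1},\,q^{k_1-k_2}).
\end{equation}
If two of the $\chi_i$ equal $1$, then $k_1=k_2=k_3$. The next lemma is well known; for (ii) see \cite{AC}.

\begin{lem}\label{skew}
\textup{(i)} $Z(S)=\C[xyz]$.

\textup{(ii)} A homogeneous derivation of $S$ of degree $n$ has the form $\ad v+\theta$, where $v\in S^{(n)}$ and $\theta(x_i)\in Z(S)\,x_i$ for all $i$.

\textup{(iii)} The space $S/[S,S]$ is spanned by the powers of $x$, $y$, $z$ and $xyz$.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{chi}.

In (ii) we may assume that the derivation $\delta$ is nonzero and $\Z^3$-homogeneous. Then $\delta(x_i)=\lambda_i\,mx_i$, for some $\lambda_i\in\C$ and a monomial $m$ of the quantum torus. Applying $\delta$ to the relations gives
$$\lambda_i(1-\chi_j)=\lambda_j(1-\chi_i),\qquad\forall\,i,j.$$
If the exponents of $m$ are equal, they are nonnegative because some $mx_i$ lies in $S$. Then $m\in Z(S)$ and we are done. Otherwise $\lambda_i=\lambda(1-\chi_i)$ for some $\lambda\ne0$, that is, $\delta=\lambda\ad m$. At least two of the $\lambda_i$ are nonzero, so at least two of the monomials $mx_i$ lie in $S$. This forces $m\in S$.

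For (iii), let $m\in S$ be a monomial with $k_i>0$. Then $[x_i,x_i^{-1}m]=(1-\chi_i^{-1})\,m$. So $m\in[S,S]$ unless $\chi_i=1$ whenever $k_i>0$. In the latter case either at most one exponent is positive, or all three are equal.
\end{proof}

\subsection{The algebra $U$}
Let $U=\A\big(\Phi_q-(1-q)(x+y+z)\big)$. Its relations are \eqref{U}. By Proposition \ref{pbw} we have $\gr U=S$, so $U$ is a noetherian domain. Put
$$e=xy-1=q(yx-1),\qquad f=zx-1=q(xz-1),\qquad\Omega=xyz-x-qy-z.$$
The following facts are standard, cf.\ \cite{ITW}, \cite{FJ}.

\begin{lem}\label{casimir}
One has $Z(U)=\C[\Omega]$, and
\begin{equation}\label{ef}
xe=q\,ex,\qquad fx=q\,xf,\qquad ef=x^2+\Omega x+q.
\end{equation}
\end{lem}

\begin{proof}
We have $xe=qx(yx-1)=q(xy-1)x=qex$, and similarly $fx=qxf$. Since $\Omega=ez-x-qy$, we find
$$\Omega x=e(f+1)-x^2-(e+q)=ef-x^2-q.$$
This proves \eqref{ef}. Now $ef$ commutes with $x$, hence so does $\Omega x$. As $U$ is a domain, $\Omega$ commutes with $x$.

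The relations also give $yzx=q\,yxz+(1-q)y=xyz-(1-q)z+(1-q)y$. Therefore $yzx-y-qz-x=\Omega$, so $\Omega$ is fixed by the automorphism $x\mapsto y\mapsto z\mapsto x$. Thus $\Omega$ is central. Its symbol is $xyz$, and the symbol of any central element lies in $Z(S)=\C[xyz]$. Induction on degree gives $Z(U)=\C[\Omega]$.
\end{proof}

\subsection{Derivations of $U$}
We now show that the derivations $\theta$ of Lemma \ref{skew}(ii) do not lift to $U$.

\begin{lem}\label{key}
Let $\delta$ be a derivation of $U$ such that $\delta(x_i)\ne0$. Then the symbol of $\delta(x_i)$ does not commute with $x_i$ in $S$.
\end{lem}

\begin{proof}
The weights being arbitrary, we may assume by cyclic symmetry that $x_i=x$.

A noetherian domain has a skew field of fractions. In that of $U$, put
$$G_0=\C[\Omega][x,x^{-1}],\qquad G_n=G_0\,e^n,\qquad G_{-n}=G_0\,f^n\qquad(n>0).$$
The algebra $G_0$ is a Laurent polynomial ring over $\C[\Omega]$, because the symbols $x$ and $xyz$ are algebraically independent. By \eqref{ef}, conjugation by $e$ or $f$ preserves $G_0$, and $G_0$ contains $ef$, hence also $fe=f(ef)f^{-1}$. It follows that $G_mG_n\subset G_{m+n}$. The operator
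$$L_n(v)=xv-q^nvx$$
kills $G_n$. As the numbers $q^n$ are distinct, the sum $G=\sum_nG_n$ is direct. This graded algebra contains $y=x^{-1}(e+1)$ and $z=(f+1)x^{-1}$, so it contains $U$.

Write $u=\delta(x)=\sum u_n$ with $u_n\in G_n$. We claim that $u_0=0$.

Apply $\delta$ to $xe=qex$. This gives $ue-qeu=-L_1(\delta(e))$. The right side has no component in $G_1$, so $u_0e=qeu_0$. Since $x^ke=q^kex^k$, we deduce that $u_0=gx$ for some $g\in\C[\Omega]$.

Next, apply $\delta$ to $ef=x^2+\Omega x+q$ and take the component in $G_0$. On the left, it lies in $G_1f+eG_{-1}=G_0\,ef$. A derivation preserves the center, so $\delta(\Omega)\in\C[\Omega]$, and we obtain
$$2g\,x^2+\big(g\,\Omega+\delta(\Omega)\big)\,x\ \in\ G_0\cdot(x^2+\Omega x+q).$$
In a nonzero multiple of $x^2+\Omega x+q$, the highest and lowest exponents of $x$ differ by at least two. Hence the left side vanishes, so $g=0$ and the claim follows.

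Consequently, for large $N$, the element $u$ is killed by the product of the commuting operators $L_n$, $0<|n|\le N$. This is an identity in $U$. Passing to the top degree, we see that the same product, acting on $S$, kills the symbol $\bar u$ of $u$. If $\bar u$ commuted with $x$, we would get $\prod_{0<|n|\le N}(1-q^n)\cdot x^{2N}\bar u=0$, which is impossible.
\end{proof}

We say that a derivation $\delta$ has degree at most $n$ if $\delta(x_i)\in U^{\le n+d_i}$ for all $i$.

\begin{prop}\label{inner}
Every derivation of $U$ of degree at most $n$ equals $\ad v$ for some $v\in U^{\le n}$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n\le-d$ the derivation is zero. In general, $\delta$ induces a homogeneous derivation $\bar\delta$ of $S$, of degree $n$. By Lemma \ref{skew}(ii), after subtracting $\ad v$ for a suitable $v\in U^{\le n}$, we may assume that $\bar\delta(x_i)\in Z(S)x_i$. If $\bar\delta(x_i)$ were nonzero, it would be the symbol of $\delta(x_i)$ and would commute with $x_i$, contrary to Lemma \ref{key}. So $\bar\delta=0$, and $\delta$ has degree at most $n-1$.
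\end{proof}

\section{From the Casimir element to the center}

\subsection{Proof of Theorem \ref{one}(ii)}\label{pf1ii}
On the irreducible variety $W_{2d}$ of \S\ref{flatness}, consider the maps of vector bundles
\begin{equation}\label{main}
A_d\ \xrightarrow{\ \alpha\ }\ \bigoplus\nolimits_jA_{d+d_j}\ \xrightarrow{\ \beta\ }\ \bigoplus\nolimits_iA_{2d-d_i},\qquad
\alpha(u)=\big([u,x_j]\big)_j,\quad\beta(v)=\big(\delta_v(r_i)\big)_i.
\end{equation}
Here we lift $v=(v_1,v_2,v_3)$ to elements $v_j\in F^{\le d+d_j}$, and $\delta_v$ is the derivation of $F$ that sends $x_j$ to $v_j$. Both maps are well defined because $F^{\le k}I_nF^{\le l}\subset I_{k+n+l}$. Moreover $\beta\alpha=0$, since $[u,r_i]\in I_{2d-d_i}$ for $u\in F^{\le d}$.

At a potential satisfying the assumption of Proposition \ref{pbw}, we have $A_n=\A^{\le n}$ for all $n$. At such a point, $\Ker\alpha$ is the space of central elements of degree at most $d$, and $\Ker\beta$ is the space of derivations of degree at most $d$. This applies both to the given potential $\Phi$ and to the potential of $U$.

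By Proposition \ref{inner}, the complex \eqref{main} is exact at the potential of $U$. So $\rk\alpha$ is maximal there, by Lemma \ref{rank}. We conclude that
$$\dim\big(Z(\A(\Phi))\cap\A^{\le d}(\Phi)\big)\ \ge\ \dim\big(Z(U)\cap U^{\le d}\big)\ =\ \dim(\C\oplus\C\,\Omega)\ =\ 2.$$
Thus $\A^{\le d}(\Phi)$ contains a nonscalar central element.\qed

\subsection{Proof of Theorem \ref{two}(i)}\label{pf2i}
We compare a generic homogeneous potential with $\Phi_q$. Over the open set $F\cyc^{(d)}\cap W_{N+d}$, the graded components $\A^{(n)}$, $n\le N+d$, form vector bundles. Let $H_N$ be the subset where the following two conditions hold:
\begin{enumerate}
\item[(a)] $\dim Z(\A)^{(n)}\le\dim Z(S)^{(n)}$ for all $n\le N$;
\item[(b)] the product of two nonzero homogeneous elements of total degree at most $N$ is nonzero.
\end{enumerate}
Condition (a) is open, since $Z(\A)^{(n)}$ is the kernel of a map of bundles $\A^{(n)}\to\bigoplus_j\A^{(n+d_j)}$. Condition (b) is open too. Indeed, the pairs of lines with zero product form a closed subset of $\mathbb P(\A^{(k)})\times\mathbb P(\A^{(l)})$, which is proper over the base. Each $H_N$ contains $\Phi_q$, so it is dense.

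Let $\Phi^{(d)}\in\bigcap_NH_N$ and put $B=\A(\Phi^{(d)})$. Then $B$ is a domain and $\hilb(B)=1/D$. By Lemma \ref{cy}(ii), $\Phi^{(d)}$ is a CY-potential. Theorem \ref{one} now shows that $\Phi$ is a CY-potential, that $\gr\A(\Phi)=B$, and that there is a nonscalar central element $\Psi\in\A^{\le d}(\Phi)$.

The symbol $\psi$ of $\Psi$ is central in $B$ and has positive degree. By (a) and Lemma \ref{skew}(i), the space $Z(B)^{(n)}$ is zero unless $d$ divides $n$, and has dimension at most one. So $\deg\psi=d$. The powers of $\psi$ are nonzero, whence $Z(B)=\C[\psi]$. Finally,
$$\C[\psi]\ \subset\ \gr Z(\A(\Phi))\ \subset\ Z(B)=\C[\psi].$$
Both inclusions are equalities, and induction on degree shows that $Z(\A(\Phi))$ is the polynomial algebra $\C[\Psi]$.\qed

\begin{rem}
Each $H_N$ meets any line through $\Phi_q$ in a cofinite subset. So, for the del Pezzo weights, the conclusions of Theorem \ref{two}(i) hold for the potentials \eqref{normal} with $t=q$, all but countably many $\kappa$, and any $P,Q,R$ with the stated leading terms. Also, since $B$ is a domain, we have $\gr\big(\A(\Phi)/(\Psi)\big)=B/(\psi)$. Thus the noncommutative surface $\A(\Phi)/(\Psi)$ has the same Hilbert-Poincar\'e series, $(1-s^d)/D(s)$, as a commutative surface of degree $d$.
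\end{rem}

\section{Classification of generic potentials}

\subsection{Changes of variables}
For an automorphism $\gamma$ of $F$, the chain rule reads
$$\pa_j(\gamma\Phi)=\sum\nolimits_i\sum v\,\gamma(\pa_i\Phi)\,u,$$
where the inner sum runs over the factorizations $ux_jv$ of the monomials of $\gamma(x_i)$. Hence $I(\gamma\Phi)\subset\gamma I(\Phi)$. Applying this to $\gamma^{-1}$ gives equality. So $\A(\gamma\Phi)\cong\A(\Phi)$ as filtered algebras if $\gamma$ preserves the filtration.

For $1\le n\le d$, let $V^{(n)}\subset F\cyc^{(n)}$ be the span of those of the words $xyz$, $yxz$, $x^k$, $y^k$, $z^k$ that have degree $n$. Given $\Theta\in F\cyc^{(d)}$, define
$$T_n(\Theta):\ \Big(\bigoplus\nolimits_iF^{(n-d+d_i)}\Big)\oplus V^{(n)}\too F\cyc^{(n)},\qquad(v,\nu)\mapsto\sum\nolimits_iv_i\,\pa_i\Theta+\nu.$$
The image of the first summand is the image of $I(\Theta)^{(n)}$ in $F\cyc^{(n)}$. The quotient by it is the degree $n$ part of $\A(\Theta)/[\A(\Theta),\A(\Theta)]$. By Lemma \ref{skew}(iii), all the maps $T_n(\Phi_q)$ are therefore surjective.

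\subsection{Proof of Theorem \ref{two}(ii)}\label{pf2ii}
Let $V^\circ\subset V^{(d)}$ be the set of potentials $\Theta$ such that every $T_n(\Theta)$ is surjective and every word spanning $V^{(d)}$ has a nonzero coefficient in $\Theta$. This is a dense open subset.

The group $\Gamma$ of graded automorphisms of $F$ is open in the space $\bigoplus_iF^{(d_i)}$ of graded endomorphisms. The differential of the action map $\Gamma\times V^{(d)}\to F\cyc^{(d)}$ at $(1,\Phi_q)$ is $T_d(\Phi_q)$. So this map is dominant, and $\Gamma\cdot V^\circ$ contains a dense open subset of $F\cyc^{(d)}$. Since $\Phi^{(d)}$ is generic, we may assume that $\Phi^{(d)}\in V^\circ$.

We now treat the components $\Phi^{(n)}$ in the order $n=d-1,\ldots,1$. By the surjectivity of $T_n(\Phi^{(d)})$, we can write $\Phi^{(n)}=\sum_iv_i\,\pa_i\Phi^{(d)}+\nu$ with $\nu\in V^{(n)}$ and $\deg v_i=d_i-(d-n)$. The substitution $x_i\mapsto x_i-v_i$ induces the identity on $\gr F$, so it is a filtered automorphism. It leaves the components of $\Phi$ of degree greater than $n$ unchanged, and it replaces $\Phi^{(n)}$ by $\nu$.

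After these steps, and after dropping the constant term, $\Phi$ is a linear combination of $xyz$, $yxz$ and powers of the generators. If the $p_i$ are integers, the coefficients of the words $x_i^{p_i}$ are nonzero, and we rescale the generators to make them equal to $1/p_i$. Dividing the potential by the coefficient of $xyz$ does not change the algebra, and gives the form \eqref{normal}.\qed

\end{document}
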